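\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mH}{\mathscr H}
\newcommand{\mL}{\mathscr L}
\newcommand{\mG}{\mathscr G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\no}{\medskip\noindent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The quasimomentum and its average for Schr\"odinger operators with
periodic matrix potentials}
\author{Claude}
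\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Schr\"odinger operator on the line with a real symmetric periodic $N\times N$
potential has $N$ quasimomenta. Chelkak and Korotyaev proved that their average
is a conformal mapping, and obtained trace formulae and a height estimate for it.
We remove the averaging from these formulae and from the estimate, allow
potentials in $H^{-1}$, and show that the second moment of the Lyapunov exponent
is finite exactly for potentials in $L^2$. We then find out what the averaging
forgets: 1) two potentials have the same conformal mapping, or equivalently the
same integrated density of states, if and only if their vectors of quasimomenta
differ by a constant Euclidean motion; 2) the conformal mapping determines the
Floquet multipliers of every potential if and only if $N\le3$; 3) for $N=4$ it
leaves at most two possibilities, and explicit trigonometric polynomials show that
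two can occur; 4) for every $N$ it leaves finitely many possibilities, and only
one for an open dense set of potentials.
\end{abstract}

\section{Introduction and main results}

Let $\mL\psi=-\psi''+V(t)\psi$ act in $L^2(\R)^N$, $N\ge1$, where $V$ is a real
symmetric 1-periodic $N\times N$ matrix. Denote by $\mH$ the space of such matrix
functions with $\|V\|^2=\int_0^1\Tr V^2dt<\infty$. We work in the larger space of
distributions
\[
\mH_{-1}=\Big\{V=V^0+p':\ V^0,p\in\mH,\ \ V^0\text{ is constant},\ \
\textstyle\int_0^1p\,dt=0\Big\}
\]
with the norm $\|V^0\|+\|p\|$. The operator $\mL$ is defined by the closed
semibounded form
\begin{equation}\label{form}
\int_\R\big(|\psi'|^2+(V^0\psi,\psi)-2\Re(p\psi,\psi')\big)dt,
\qquad \psi\in H^1(\R)^N.
\end{equation}
{\bf After adding a constant to $V$ we may suppose that $\mL\ge0$.} When two
potentials are compared, the same constant is added to both.

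For $N=1$ Marchenko and Ostrovskii [MO] showed that the quasimomentum maps the
upper half-plane $\C_+$ onto a comb domain. This domain determines the Lyapunov
function, and so the whole Floquet spectrum; this is what makes the conformal
mapping useful in inverse problems. Korotyaev [K1] carried the theory over to
scalar potentials in $H^{-1}$.

For $N\ge2$ the Lyapunov function and the quasimomentum have $N$ branches, see
[BBK], [CK]. Chelkak and Korotyaev [CK] recovered a conformal mapping by averaging
the branches. Korotyaev extended their construction to a general class of
monodromy matrices [K2], to matrix Dirac operators [K3] and to the vector NLS
equation [K4]. Borg type theorems for matrix potentials were proved in [CGHL],
[BGMS] for spectra of uniform maximal multiplicity.

Our goal is to prove the main theorem of [CK] in a stronger form, which concerns
the branches themselves, and to decide whether the averaged conformal mapping
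still determines the Floquet spectrum.

With $\psi^{[1]}=\psi'-p\psi$, the equation $-\psi''+V\psi=z^2\psi$, $z=x+iy$,
means
\begin{equation}\label{sys}
\psi'=p\psi+\psi^{[1]},\qquad (\psi^{[1]})'=(V^0-p^2-z^2)\psi-p\psi^{[1]}.
\end{equation}
This is a Hamiltonian system with integrable coefficients. Its monodromy matrix
$M(z)$ is symplectic, entire in $\lambda=z^2$ and real for real $\lambda$. Hence
\begin{equation}\label{D}
D(\tau,z)=\det(M(z)-\tau I_{2N})=\prod_{m=1}^N(\tau^2-2\Delta_m(z)\tau+1),
\qquad \Delta_m=\cos k_m .
\end{equation}
Here $\Delta_m$ are the branches of the Lyapunov function, $k_m$ are the
quasimomenta and $e^{\pm ik_m}$ are the multipliers. Put $q_m=|\Im k_m|$. In
$\C_+$ we have $q_m>0$, and there we choose $\Im k_m=q_m$. The {\bf Lyapunov
exponent} $v=\frac1N\sum_1^Nq_m$ is harmonic in $\C_+$ and even in $x$. The
{\bf averaged quasimomentum} is the analytic function $w=u+iv$ in $\C_+$ with
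$u(iy)=0$. Thus $w'=\frac1N\sum_1^Nk_m'$, and $\frac N\pi u(\sqrt\lambda)$ is the
integrated density of states. Following [CK], put
\[
Q_n=\frac1\pi\int_\R x^nv\,dx,\qquad \cP_0=\frac1\pi\int_\R v\,du,\qquad
I_0^D=\frac1\pi\iint_{\C_+}|w'-1|^2dxdy,
\]
and $W(h)=\{u+iv: v>h(u)\}$ for an upper semicontinuous function $h\ge0$. By
[CK, Theorem 1.4], if $V\in\mH$, then $w$ maps $\C_+$ conformally onto some
$W(h)$, and
\begin{equation}\label{old}
Q_0=I_0^D+\cP_0=\frac{\Tr V^0}{2N},\qquad Q_2=\frac{\|V\|^2}{8N},\qquad
\sup_\R v^2\le 2Q_0 .
\end{equation}
That theorem also expresses $Q_2$ through a Dirichlet integral built from $w$ and
the boundary term $\int x^2v\,du$.

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and put
\[
\chi_R(z)=\chi(|z|/R),\qquad E(z)=\frac1N\sum_{m=1}^N|k_m'(z)-1|^2,\quad z\in\C_+.
\]
Our first result is the direct theorem.

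\begin{theorem}\label{T1}
Let $V\in\mH_{-1}$. Then $w$ maps $\C_+$ conformally onto some $W(h)$, and the
following statements hold.

\noindent i) For all $z\in\C$
\begin{equation}\label{est}
\min_m q_m(z)\ge|y|,\qquad \sum_{m=1}^Nq_m^2(z)\le Ny^2+\Tr V^0 .
\end{equation}
ii) The trace formula and the area term are given by
\begin{equation}\label{tr0}
Q_0=\frac1\pi\iint_{\C_+}E\,dxdy=\frac{\Tr V^0}{2N},\qquad
\cP_0=\frac1{\pi N}\iint_{\C_+}\sum_{m=1}^N|k_m'-w'|^2dxdy .
\end{equation}
iii) $Q_2<\infty$ if and only if $V\in\mH$. In this case $Q_2=\|V\|^2/(8N)$ and
\begin{equation}\label{tr2}
\lim_{R\to\infty}\frac1\pi\iint_{\C_+}(x^2-y^2)\chi_RE\,dxdy
=\frac{\|V\|^2+\|V^0\|^2}{8N}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) On the real line \eqref{est} replaces the arithmetic mean
of the $q_m$ in \eqref{old} by their quadratic mean. For every constant $V\ge0$ the
second inequality in \eqref{est} is an equality on the whole imaginary axis.

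2) The trace formulae now have no boundary terms, as for $N=1$. The area
$\pi\cP_0$ between $W(h)$ and the real line is the integrated variance of the
$k_m'$. It vanishes exactly when $\Delta_1=\dots=\Delta_N$.

3) We pass to distributions by the Miura factorization, see [K1], [KPST] and, for
matrices, [EGNT]. After this step the conformality of $w$ and the value of $Q_0$
also follow from [K3].

\medskip
We turn to the inverse problem. A tilde marks the objects attached to a second
potential $\wt V$ of the same size $N$. We write $k=(k_1,\dots,k_N)^\top$.

\begin{theorem}\label{T2}
Let $V,\wt V\in\mH_{-1}$. The following conditions are equivalent:

\smallskip\noindent
a) $W(h)=W(\wt h)$;\quad b) $w=\wt w$;\quad c) $u=\wt u$ on $\R$;\quad
d) $v=\wt v$ on $\R$;

\smallskip\noindent
e) there is a constant real orthogonal matrix $T$ such that $\wt k'=Tk'$ in some
disk in $\C_+$ where the branches are analytic.

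\smallskip\noindent
They all hold as soon as $u=\wt u$ on one open real interval where $v=0$.
\end{theorem}

\begin{corollary}\label{C}
Let $w=\wt w$. Then $\sum q_m^2=\sum\wt q_m^{\,2}$ in $\C$. For real $z$ outside a
discrete set, $M(z)$ and $\wt M(z)$ have equally many eigenvalues on the unit
circle, i.e., the spectral multiplicities agree. Moreover,
$\|V-V^0\|=\|\wt V-\wt V^0\|\in[0,\infty]$. In particular, a potential with the
integrated density of states of a constant matrix is constant.
\end{corollary}

Let $\nu_N$ be the largest number of different determinants $D$ of potentials in
$\mH_{-1}$ having one and the same domain $W(h)$. Thus $\nu_N=1$ means that
$W(h)$ always determines the Lyapunov function.

\begin{theorem}\label{T3}
The following relations hold:
\begin{equation}\label{nu}
\nu_1=\nu_2=\nu_3=1,\qquad \nu_4=2,\qquad
2^{\lfloor N/4\rfloor}\le\nu_N\le2^{N(N-1)}\quad\text{for all }N .
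\end{equation}
The lower bound is realized by trigonometric polynomials. If $N=4$, $w=\wt w$ and
$D\ne\wt D$, then after renumbering
\begin{equation}\label{tri}
\wt k_m'=2w'-k_m',\qquad m=1,\dots,4 .
\end{equation}
\end{theorem}

The failure of uniqueness for $N\ge4$ is exceptional. Consider the entire
functions of $\lambda$
\[
\rho=\prod_{i<j}(\Delta_i-\Delta_j)^2,\qquad
\cD=\rho\,\prod_{m=1}^N(\Delta_m-1)\prod_{m=1}^N(\Delta_m+1).
\]
The periodic eigenvalues are the zeros of the entire function
$\prod(\Delta_m-1)$. Call such an eigenvalue {\bf regular} if it is a simple zero
of $\cD$.

\begin{theorem}\label{T4}
For every $N$ there is an open dense set $\mG\subset\mH_{-1}$ such that
\[
V\in\mG,\quad \wt V\in\mH_{-1},\quad w=\wt w\qquad\Longrightarrow\qquad D=\wt D .
\]
It contains every potential with at most finitely many non-regular periodic
eigenvalues. The set $\mG\cap\mH$ is open and dense in $\mH$.
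\end{theorem}

\noindent{\bf Remark.} 1) Gieseker, Kn\"orrer and Trubowitz [GKT] recovered the
Bloch variety of a generic discrete operator on $\mathbb Z^2$ from the density of
states. The idea of continuing the density of states analytically comes from
there. Here it reduces the problem to one about vectors of signs (Lemma \ref{L3}),
and this reduction needs no genericity.

2) The linear map in \eqref{tri} is one of the triality symmetries of the root
system $D_4$. It reflects the known fact that four equidistant points can be
placed in a cube in two different ways, see [DL].

3) We do not find $\nu_N$ exactly for $N\ge5$, and we do not characterize the
domains $W(h)$ that occur.

\medskip
In Sect.~2 we estimate the multipliers. Theorem \ref{T1} is proved in Sect.~3.
In Sect.~4 we study linear relations between the harmonic functions $\Im k_m$ and
prove Theorem \ref{T2} and Corollary \ref{C}. Theorems \ref{T3} and \ref{T4} are
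proved in Sect.~5. The example for $N=4$ is computed in the Appendix.

\section{Fundamental solutions}

The eigenvalues of an entire matrix function are locally analytic outside a closed
discrete set $Z$, and have Puiseux expansions at the points of $Z$
[Ka, Ch.~II, \S1]. Hence the $k_m$ can be continued along every path in
$\C\setminus Z$, and
\begin{equation}\label{pui}
k_m'(z)=O\big(|z-z_0|^{-1+\frac1{2N}}\big),\qquad z\to z_0\in Z .
\end{equation}
The unordered collection $q_1,\dots,q_N$ is continuous in $\C$ and is unchanged by
$z\mapsto-z$ and $z\mapsto\bar z$.

The second identity below is the usual Riccati representation of the Lyapunov
exponent, cf.\ [JM], [KS].

\begin{lemma}\label{L1}
Let $V\in\mH_{-1}$. For each $\kappa\ge0$ there is $\phi_\kappa\in\mH$ such that
$\phi_\kappa-p$ is absolutely continuous and
\begin{equation}\label{ric}
\phi_\kappa'+\phi_\kappa^2=V+\kappa^2;\qquad
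\int_0^1\Tr\phi_\kappa\,dt=Nv(i\kappa)\quad\text{if }\kappa>0 .
\end{equation}
In particular, $\|\phi_\kappa\|^2=\Tr V^0+N\kappa^2$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ and let $\psi$ solve \eqref{sys} with $z=i\kappa$. For real
$\eta\in C_0^\infty(\R)$, integration by parts shows that the form \eqref{form}
takes the value $\int(\eta'^2-\kappa^2\eta^2)|\psi|^2dt$ on $\eta\psi$. If
$|\psi|$ is periodic and nonzero, this is negative for a wide cutoff $\eta$. So
$M(i\kappa)$ has no eigenvalues on the unit circle, and exactly $N$ outside it.

Let the columns of the real $N\times N$ matrix $Y(t)$ be a basis of the solutions
decaying at $-\infty$. Then $Y(t+1)=Y(t)\Lambda$ with
$\log|\det\Lambda|=Nv(i\kappa)$. Suppose $Y(t_0)c=0$. The function equal to $Yc$
for $t<t_0$ and to $0$ for $t\ge t_0$ belongs to $H^1$, and the form on it equals
$-\kappa^2\int_{-\infty}^{t_0}|Yc|^2dt$. Hence $c=0$, and $Y(t)$ is invertible.

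The Wronskian $Y^\top Y^{[1]}-(Y^{[1]})^\top Y$ is constant and tends to zero at
$-\infty$. Thus the periodic, absolutely continuous matrix
$b_\kappa=Y^{[1]}Y^{-1}$ is symmetric. Put $\phi_\kappa=p+b_\kappa=Y'Y^{-1}$. Then
\eqref{sys} gives $b_\kappa'=V^0+\kappa^2-\phi_\kappa^2$. Also
$\Tr\phi_\kappa=(\log|\det Y|)'$. This proves \eqref{ric}, and integration over
the period gives $\|\phi_\kappa\|^2$.

As $\kappa\to0$, the $b_\kappa$ stay bounded in $L^2$ and the $b_\kappa'$ stay
bounded in $L^1$. So a subsequence converges in $L^2$, and its limit yields
$\phi_0$.
\end{proof}

\begin{lemma}\label{L2}
Let $V\in\mH_{-1}$. Then \eqref{est} holds, and for all $m$
\begin{equation}\label{as}
q_m(z)=|y|+o(1)\quad\text{as }|z|\to\infty,\qquad
e^{ik_m(z)}=e^{iz}(1+o(1))\quad\text{as }y\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $z\ne0$. The periodic change of variables
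$F=(\psi,\,z^{-1}(\psi'-\phi_0\psi))^\top$ turns \eqref{sys} into
\[
F'=(zJ+\Phi)F,\qquad J=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix},\quad
\Phi=\begin{pmatrix}\phi_0&0\\0&-\phi_0\end{pmatrix},\quad J\Phi=-\Phi J .
\]
Let $\Psi(t,z)$ be the fundamental solution with $\Psi(0,z)=I_{2N}$. Then
$\Psi(1,z)$ is similar to $M(z)$.

Let $y>0$ and let $F\ne0$ be a solution with $F(t+1)=\tau F(t)$. The real function
$\omega=(iJF,F)$ satisfies $\omega'=2y|F|^2\ge2y|\omega|$ and
$\omega(t+1)=|\tau|^2\omega(t)$. It is strictly increasing, so it has no zeros.
Integrating $\omega'/|\omega|$ over a period we get $|\log|\tau||\ge y$, which is
the first estimate in \eqref{est}.

The Hermitian part of $zJ+\Phi$ is $H=iyJ+\Phi$, and $H^2=y^2+\Phi^2$. Let
$\beta_1(t)\ge\dots\ge\beta_{2N}(t)$ be its eigenvalues, and let
$l_1\ge\dots\ge l_{2N}$ be the numbers $\pm q_m$. The energy estimate for the
$j$-th exterior power of the system gives
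\[
l_1+\dots+l_j\le\log|{\wedge^j}\Psi(1,z)|\le\int_0^1(\beta_1+\dots+\beta_j)\,dt,
\]
and for $j=2N$ both ends vanish. By the Hardy--Littlewood--P\'olya majorization
inequality,
\[
2\sum_1^Nq_m^2\le\sum_1^{2N}\Big(\int_0^1\beta_j\,dt\Big)^2\le\int_0^1\Tr H^2dt
=2Ny^2+2\Tr V^0 .
\]

Next we show that
\begin{equation}\label{Psi}
\Psi(1,z)=e^{zJ}+o(e^{|y|}),\qquad |z|\to\infty .
\end{equation}
If $\phi_0$ is smooth, the substitution $F=(I+\frac1{2z}J\Phi)F_1$ gives
$F_1'=(zJ+O(1/z))F_1$, and \eqref{Psi} follows. By the Duhamel formula,
$e^{-|y|}\Psi(1,z)$ is a locally Lipschitz function of $\phi_0\in\mH$, uniformly
in $z$. So the general case follows by approximation.

Since $|e^{zJ}|=e^{|y|}$, \eqref{Psi} gives $q_m\le|y|+o(1)$. As $y\to+\infty$,
the matrix $e^{iz}\Psi(1,z)$ tends to the projection $\frac12(I+iJ)$ of rank $N$.
Hence its $N$ largest eigenvalues $e^{iz-ik_m}$ tend to $1$.
\end{proof}

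For $V\in\mH$ we use one more fact. Let $V_m^0$ be the eigenvalues of $V^0$. By
[CK, Lemma 3.1], for a suitable numbering
$\Delta_m(z)=\cos z+V^0_m\frac{\sin z}{2z}+O(z^{-2}e^{|y|})$ as $|z|\to\infty$.
Consequently, for each $r>0$,
\begin{equation}\label{as2}
q_m(z)=y+\frac{yV_m^0}{2|z|^2}+O(|z|^{-2}),\qquad y\ge r|x|,\quad y\to\infty .
\end{equation}
In particular, $D$ determines the eigenvalues of $V^0$.

\section{The conformal mapping}

We use the following theorem of Kargaev and Korotyaev [KK], see also
[CK, Theorem 5.1].

\no{\bf Theorem (Kargaev--Korotyaev).} {\it Let $v\ge0$ be subharmonic in $\C$ and
harmonic off $\R$. Assume that $v(\bar z)=v(z)$, $v(z)=O(|z|)$ at infinity,
$v(iy)/y\to1$ as $y\to+\infty$, and $\int_\R v\,dx<\infty$. Then $w=u+iv$ maps
$\C_+$ conformally onto some $W(h)$, and $Q_0=I_0^D+\cP_0$.}

\no{\bf Proof of Theorem \ref{T1}.} Part i) is contained in Lemma \ref{L2}. By
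the Jensen formula, $Nv(z)=\frac1{2\pi}\int_0^{2\pi}\log|D(e^{i\theta},z)|d\theta$,
so the continuous function $v$ is subharmonic. It is harmonic in
$\C_+\setminus Z$, hence in $\C_+$. By \eqref{as}, $v-y$ is bounded there, so
\begin{equation}\label{poi}
v(z)=y+\frac y\pi\int_\R\frac{v(t)\,dt}{|t-z|^2},\qquad z\in\C_+ .
\end{equation}

{\it The moments.} As in [KVZ], we read the norm of the potential from the
imaginary axis. Put $a=\phi_\kappa-\kappa I_N$, $\kappa\ge1$. By \eqref{ric},
\begin{equation}\label{a}
a'+2\kappa a+a^2=V .
\end{equation}
Integrating the trace and using \eqref{ric}, \eqref{poi}, we find
\begin{equation}\label{a2}
\|a\|^2=\Tr V^0-\frac{2N}\pi\int_\R\frac{\kappa^2v(x)}{x^2+\kappa^2}\,dx .
\end{equation}
Thus the Fourier coefficients of $a^2$ are bounded by $\Tr V^0$. Those of $a$ are
$(\widehat V_n-\widehat{(a^2)}_n)/(2\kappa+2\pi in)$. By dominated convergence,
$\|a\|\to0$ as $\kappa\to\infty$. Now \eqref{a2} gives $2NQ_0=\Tr V^0$, and then
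\[
\|2\kappa a\|^2=\frac{8N}\pi\int_\R\frac{\kappa^2x^2v(x)}{x^2+\kappa^2}\,dx
\ \longrightarrow\ 8NQ_2\in[0,\infty],\qquad\kappa\to\infty .
\]
By \eqref{a}, $2\kappa a\to V$ in the sense of distributions. So $Q_2<\infty$
implies $V\in\mH$ and $\|V\|^2\le8NQ_2$.

Conversely, let $V\in\mH$. From $a(t)=\int_0^\infty e^{-2\kappa s}(V-a^2)(t-s)ds$
we get $|a(t)|\le C$ uniformly in $t$ and $\kappa\ge1$. Multiplying \eqref{a} by
$a$ and integrating the trace, we obtain
$2\kappa\|a\|^2\le\|V\|\|a\|+C\|a\|^2$. Hence $8NQ_2\le\|V\|^2$.

Since $Q_0<\infty$, the Kargaev--Korotyaev theorem applies for every
$V\in\mH_{-1}$. Moreover, \eqref{poi} gives
\begin{equation}\label{w}
w(z)=z+\frac1\pi\int_\R\frac{v(t)\,dt}{t-z}=z+o(1),\qquad y\to+\infty .
\end{equation}

{\it The Dirichlet integrals.} In $\overline{\C}_+$ put
$\Theta=\frac1{2N}\sum_1^N(q_m-y)^2$. Off $Z$ we have $\nabla^2\Theta=E$. Near a
real point outside $Z$ the function $\sum q_m^2=\sum(\Im k_m)^2$ is smooth and
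even in $y$. Therefore $\partial_y\Theta=-v$ on $\R\setminus Z$. Let
$\eta\in C_0^\infty(\C)$ be even in $y$. We apply the Green formula in $\C_+$ with
small disks around the points of $Z$ removed. By \eqref{pui} the integrals over
their boundaries tend to zero, and we get
\begin{equation}\label{green}
\iint_{\C_+}\eta E\,dxdy=\int_\R\eta v\,dx+\iint_{\C_+}\Theta\,\nabla^2\eta\,dxdy .
\end{equation}
Take $\eta=\chi_R$. Then $\nabla^2\eta=O(R^{-2})$ is supported in
$R\le|z|\le2R$, where $\Theta=o(1)$ by \eqref{as}. Letting $R\to\infty$ gives
$\iint E=\pi Q_0$. The formula for $\cP_0$ follows from $\cP_0=Q_0-I_0^D$ and
$E=|w'-1|^2+\frac1N\sum|k_m'-w'|^2$.

Finally, let $V\in\mH$ and take $\eta=(x^2-y^2)\chi_R$. For $z=Rse^{i\theta}$ we
have $\nabla^2\eta=(s^2\chi''(s)+5s\chi'(s))\cos2\theta$, which is bounded and
supported in $1\le s\le2$. Consider the part $S$ of this annulus where
$0<y<\delta R$, and use $\Theta\le\frac N2(v-y)^2$. The contribution of
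$|t|<R/2$ to \eqref{poi} is at most $4\delta Q_0/R$ on $S$. On each horizontal
line, the squared $L^2$-norm of the remaining contribution is at most
$\int_{|t|\ge R/2}v^2dt\le4\pi Q_2R^{-2}\sup_\R v$. Hence
$\iint_S\Theta=O(\delta^3+R^{-1})$. On the rest of the half-annulus \eqref{as2}
gives $\Theta=\|V^0\|^2\sin^2\theta/(8N|z|^2)+O(R^{-3})$. Letting $R\to\infty$
and then $\delta\to0$, we see that the last term in \eqref{green} tends to
\[
\frac{\|V^0\|^2}{8N}\int_0^\pi\sin^2\theta\cos2\theta\,d\theta
\int_1^2(s\chi''+5\chi')\,ds=\frac{\|V^0\|^2}{8N}\Big(-\frac\pi4\Big)(-4).
\]
The first term on the right of \eqref{green} tends to $\pi Q_2$. This proves
\eqref{tr2}. \qed

\section{Harmonic functions}

Let $V,\wt V\in\mH_{-1}$, and let $Z$ now be the union of their exceptional sets.
Fix a disk $U\subset\C_+\setminus Z$ and branches $k_m,\wt k_m$ in $U$ with
positive imaginary parts. Let $X$ be the universal covering of $\C\setminus Z$,
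and identify $U$ with one of its lifts. The branches continue analytically to the
connected surface $X$, and \eqref{D} remains true there. Put
\[
f=\Im k:X\to\R^N .
\]
This vector function is harmonic, and $|f_1|,\dots,|f_N|$ are the numbers
$q_1,\dots,q_N$ in some order. On the part $X'$ of $X$ lying over
$\C\setminus\R$ define the {\bf sign vector}
\[
\ve=(\sign f_1,\dots,\sign f_N)^\top\in\{-1,1\}^N .
\]
It is locally constant, and $\ve=\one=(1,\dots,1)^\top$ on $U$. By \eqref{as},
\begin{equation}\label{fe}
f=|y|\,\ve+o(1)\quad\text{as }|z|\to\infty,\quad\text{uniformly on }X'.
\end{equation}
The vectors $\wt f,\wt\ve$ are defined in the same way. The next lemma says that
the quasimomenta obey the same linear relations as their signs.

\begin{lemma}\label{L3}
i) For $c,\wt c\in\R^N$ the following are equivalent:
$c\cdot f=\wt c\cdot\wt f$ on a nonempty open subset of $X$;\ \
$c\cdot f=\wt c\cdot\wt f$ on $X$;\ \ $c\cdot\ve=\wt c\cdot\wt\ve$ on $X'$.

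\noindent ii) If $\ve_m=\wt\ve_j$ on $X'$, then $\Delta_m=\wt\Delta_j$.
\end{lemma}

\begin{proof}
i) Put $g=c\cdot f-\wt c\cdot\wt f$. The first two conditions are equivalent
because $g$ is harmonic on $X$. Let $g=0$ and $\zeta\in X'$. Take a path in $X'$
which starts at $\zeta$ and along which $|y|\to\infty$. The sign vectors are
constant on it. Dividing $g$ by $|y|$ and using \eqref{fe}, we get
$c\cdot\ve(\zeta)=\wt c\cdot\wt\ve(\zeta)$.

Conversely, let $c\cdot\ve=\wt c\cdot\wt\ve$ on $X'$. Over a small disk in
$\C\setminus Z$, each branch of $f_m$ equals $-\log|\tau|$ for one of the $2N$
multipliers $\tau$, and similarly for $\wt f_m$. So $g$ has finitely many branches
there. Let $g^*(z)$ be the maximum of $|g|$ over the points above $z$. This
function is continuous and subharmonic in $\C\setminus Z$ and bounded near each
point of $Z$. Hence it extends to a subharmonic function in $\C$. By \eqref{fe} it
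tends to zero at infinity, so $g^*=0$.

ii) By i), $f_m=\wt f_j$. Thus $e^{ik_m}/e^{i\wt k_j}$ is constant. Continuing it
to $i\infty$ inside $\C_+$ and using \eqref{as}, we see that the constant is $1$.
\end{proof}

We also need a local observation. Let $B\subset X$ be a lift of a disk in
$\C\setminus Z$ centered on $\R$. On each open half of $B$ the function $f_m$ has
a constant sign. By the maximum principle,
\begin{equation}\label{cross}
\begin{aligned}
&\text{either these signs are equal and $f_m$ has no zeros in $B$,}\\
&\text{or they are opposite and $f_m=0$ on the real diameter of $B$.}
\end{aligned}
\end{equation}

\no{\bf Proof of Theorem \ref{T2}.} Clearly b) implies a), c), d). By \eqref{w},
d) implies b).

Assume c). By \eqref{pui}, $w$ and $\wt w$ are continuous up to $\R$. The function
$i(w-\wt w)$ is real on $\R$, so it extends to an entire function. Its real part
is bounded by \eqref{as}. Hence it is constant, and \eqref{w} gives b).

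Assume a). Then $g=w^{-1}\circ\wt w$ is an automorphism of $\C_+$ with
$v\circ g=\wt v$. By \eqref{as}, $\Im g(z)-y$ is bounded, so $g(z)=z+b$ with
$b\in\R$. Now \eqref{w} gives $b=0$, which is b).

Assume e), and take $U$ inside the given disk. Then $\wt f-Tf$ is constant on $X$.
Going from $U$ to $i\infty$ inside $\C_+$, we get $T\one=\one$ from \eqref{fe}.
Since $T$ is orthogonal, $T^\top\one=\one$. Therefore
$N\wt w'=\one\cdot Tk'=Nw'$, and b) follows from \eqref{w}.

The main implication is b)$\Rightarrow$e). If $w=\wt w$, then $v=\wt v$ in $\C$,
i.e., $\sum|f_m|=\sum|\wt f_m|$ on $X$. Fix $\zeta\in X'$. Near $\zeta$ this
equality reads $\ve(\zeta)\cdot f=\wt\ve(\zeta)\cdot\wt f$. Lemma \ref{L3} gives
\begin{equation}\label{gram}
\ve(\zeta)\cdot\ve(\zeta')=\wt\ve(\zeta)\cdot\wt\ve(\zeta')
\qquad\text{for all }\zeta,\zeta'\in X'.
\end{equation}
Two families of vectors in $\R^N$ with the same Gram matrix differ by an
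orthogonal map. So $\wt\ve=T\ve$ on $X'$ for a constant orthogonal $T$. Applying
Lemma \ref{L3} to each row of $T$, we obtain
\begin{equation}\label{T}
\wt f=Tf,\qquad \wt k'=Tk'\qquad\text{on }X .
\end{equation}

Finally, let $u=\wt u$ and $v=0$ on an interval. Choose $B$ as in \eqref{cross}
with diameter in this interval, and let $U$ lie in its upper half. All $k_m$ are
real on the diameter. Let $\omega$ be the set of those $m$ for which $\wt k_m$ is
real there. By \eqref{cross}, the numbers $e^{i\wt k_m(x)}$, $m\notin\omega$, are
the eigenvalues of the real matrix $\wt M(x)$ inside the unit circle. Their
product is real, so $\sum_{m\notin\omega}\Re\wt k_m(x)$ is constant. Thus
$\sum_1^Nk_m-\sum_{m\in\omega}\wt k_m$ is a real constant on the diameter, hence
in $B$. So $\sum_1^Nf_m=\sum_{m\in\omega}\wt f_m$. By Lemma \ref{L3} the signs
satisfy the same relation, which on $U$ reads $N=|\omega|$. Hence $w'=\wt w'$, and
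b) holds. \qed

\no{\bf Proof of Corollary \ref{C}.} The first statement follows from \eqref{T}.
Let $x\in\R\setminus Z$, and let $\zeta_\pm$ lie in the two halves of a disk $B$
centered over $x$. By \eqref{cross}, $M(x)$ has exactly
$N-\ve(\zeta_+)\cdot\ve(\zeta_-)$ eigenvalues on the unit circle. By \eqref{gram}
this number is the same for $\wt M(x)$.

By Theorem \ref{T1} iii), $\|V\|=\|\wt V\|\in[0,\infty]$. The sum
$\sum(q_m-y)^2=\sum q_m^2-2Nyv+Ny^2$ is the same for both potentials. If the norms
are finite, \eqref{as2} therefore gives $\|V^0\|=\|\wt V^0\|$. It remains to use
$\|V-V^0\|^2=\|V\|^2-\|V^0\|^2$. \qed

\section{Uniqueness of the Lyapunov function}

Let $w=\wt w$. If $\ve_m=\wt\ve_j$ on $X'$, we may delete these two components,
and \eqref{gram} remains true for the shorter vectors.

\begin{lemma}\label{L4}
Let $n\ge1$ components remain after some (possibly no) deletions. Suppose that for
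some $\zeta,\zeta'\in X'$ and one choice of sign the vector
$\ve(\zeta)\mp\ve(\zeta')$ has exactly one nonzero component, with index $m$;
equivalently, $\ve(\zeta)\cdot\ve(\zeta')=\pm(n-2)$. Then $\ve_m=\wt\ve_j$ on $X'$
for one of the remaining indices $j$.
\end{lemma}

\begin{proof}
By \eqref{gram}, $\wt\ve(\zeta)\mp\wt\ve(\zeta')$ also has exactly one nonzero
component, say with index $j$. Take the scalar products of these two vectors with
$\ve(\zeta'')$ and $\wt\ve(\zeta'')$ respectively. Then \eqref{gram} shows that
$\ve_m(\zeta'')/\wt\ve_j(\zeta'')$ does not depend on $\zeta''\in X'$. On $U$ it
equals $1$.
\end{proof}

\no{\bf Proof of Theorem \ref{T3}.} Let $w=\wt w$ and $D\ne\wt D$. Delete equal
components as long as possible. By Lemma \ref{L3} ii), a number $n\ge1$ of them
remains. By Lemma \ref{L4}, the product $\ve(\zeta)\cdot\ve(\zeta')$ never equals
$\pm(n-2)$.

If $n\le3$, only the values $\pm n$ are left. Taking $\zeta'\in U$, we see that
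all remaining components of $\ve(\zeta)$ and $\wt\ve(\zeta)$ equal
$\frac1n\ve(\zeta)\cdot\one$. So a further deletion is possible, a contradiction.
Hence $n\ge4$, and $\nu_1=\nu_2=\nu_3=1$.

Let $N=4$. Then $n=4$ and $\ve\cdot\one=\wt\ve\cdot\one\in\{0,\pm4\}$. Up to sign,
all values of $\ve$ and $\wt\ve$ therefore lie in the orthogonal basis
\[
\one,\qquad e_1=(1,1,-1,-1)^\top,\qquad e_2=(1,-1,1,-1)^\top,\qquad
e_3=(1,-1,-1,1)^\top .
\]
So the matrix $T$ with $\wt\ve=T\ve$ can be chosen in the group of orthogonal maps
which fix $\one$ and permute $\pm e_1,\pm e_2,\pm e_3$. This group has order $48$.
It contains the $24$ permutation matrices and $T_0=\frac12\one\one^\top-I_4$,
which is not a permutation matrix. Hence $T=P$ or $T=PT_0$ with a permutation
matrix $P$. The first case would allow a deletion. In the second case \eqref{T}
gives \eqref{tri}. By \eqref{as} the derivatives $\wt k_m'$ determine $\wt D$, so
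$\nu_4\le2$.

For general $N$ fix $V$ and the branches $k_m$ in some disk; for each $\wt V$ we
take $U$ inside this disk. The set $\cE$ of values of $\ve$ does not depend on
$\wt V$, since paths can be moved off a discrete set. Choose in $\cE$ a basis of
its linear span which contains $\one$. If $w=\wt w$, then $\wt f_j=c\cdot f$,
where $c$ is a row of $T$. By Lemma \ref{L3} with $\wt c=0$, this function is
determined by the scalar products of $c$ with the basis vectors. These equal
$\pm1$, and $c\cdot\one=1$. So there are at most $2^{N-1}$ possibilities for
$\wt f_j$, and by \eqref{as} also for $\wt\Delta_j$. Thus $\nu_N\le2^{N(N-1)}$.

For the lower bound take the potentials $V_{\pm1}$ of Lemma \ref{L5} and form
\[
\bigoplus_{j=1}^{\lfloor N/4\rfloor}\big(V_{\delta_j}+16\pi^2jI_4\big),
\qquad\delta_j=\pm1,
\]
completed to size $N$ by a zero block. As a function of $\lambda$, the sum
$\sum q_m$ does not depend on the $\delta_j$. So all these potentials have the
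same $w$. The eigenvalues of the mean of the $j$-th block lie in
$4\pi^2[4j+1,4j+3]$ and determine $\delta_j$. By \eqref{as2}, the
$2^{\lfloor N/4\rfloor}$ determinants are different. \qed

\no{\bf Proof of Theorem \ref{T4}.} We regard the $\Delta_m$ as functions of
$\lambda$. Let $\mG$ consist of those $V\in\mH_{-1}$ for which $\rho\not\equiv0$
and each germ $\Delta_m$ can be continued, along a path avoiding the zeros of
$\rho$, to a regular eigenvalue at which it equals $1$. This set is invariant
under addition of scalar constants.

{\it Uniqueness.} Let $V\in\mG$ and $w=\wt w$. The latter means that $v=\wt v$ as
functions of $\lambda$, so we may add a constant to both potentials and assume
$\mL\ge1$. Fix $m$ and continue all branches along the path given for $\Delta_m$.
At its endpoint $\lambda_0>0$ they are analytic, $\Delta_m-1$ has a simple zero,
and $\Delta_i\ne\pm1$ for $i\ne m$. Deform the path slightly and stop it near
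$\lambda_0$, so that it lifts to $X$ and ends at a point $\zeta\in X'$. A small
loop around $\lambda_0$ inverts $e^{ik_m}$ and leaves the other $e^{ik_i}$
unchanged. Its lift ends at a point $\zeta'$ such that $\ve(\zeta)$ and
$\ve(\zeta')$ differ only in the $m$-th component. By Lemmas \ref{L4} and
\ref{L3} ii), $\Delta_m$ is one of the $\wt\Delta_j$. The $N$ functions $\Delta_m$
are different, so $D=\wt D$.

{\it Openness.} By \eqref{sys}, $M$ depends continuously on $V\in\mH_{-1}$,
locally uniformly in $\lambda$. Under a small perturbation the $N$ paths still
avoid the zeros of $\rho$, and the branches along them change little. By the
Hurwitz theorem, near the end of the $m$-th path $\Delta_m-1$ still has a zero,
and it is a simple zero of $\cD$. So $\mG$ is open.

{\it The criterion.} Let all but finitely many periodic eigenvalues be regular.
There are infinitely many of them, so $\rho\not\equiv0$. Let $\Delta_i$,
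$i\in\omega$, be all the germs obtained from $\Delta_m$ by continuation along
closed paths. The product $\prod_{i\in\omega}(\Delta_i-1)$ is single-valued and
locally bounded, hence entire in $\lambda$. By \eqref{as} it has order at most
$\frac12$ and is not a polynomial. By the Hadamard theorem it has infinitely many
zeros. One of them is a regular eigenvalue, and some continuation of $\Delta_m$
equals $1$ there. Thus $V\in\mG$.

{\it Density.} Let $\Delta^*$ be the Lyapunov function of the scalar potential
$\cos2\pi t$. By the theorem of Ince [In], all its periodic eigenvalues $\mu_n$
are simple, so they are simple zeros of $\Delta^*-1$. Put
$V_*=\cos(2\pi t)I_N+\diag(c_1,\dots,c_N)$. Its periodic eigenvalue $\mu_n+c_l$ is
regular if the numbers $\Delta^*(\mu_n+c_l-c_m)$, $m=1,\dots,N$, are distinct and
differ from $-1$. For each $n,l$ this excludes a proper analytic subset of the
vectors $c\in\R^N$. So we can choose $c$ such that all periodic eigenvalues of
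$V_*$ are regular.

Let $V\in\mH$ and $V_s=V+s(V_*-V)$. The periodic problems for $V_s$ form a
self-adjoint holomorphic family of type (A) with compact resolvent. By the Rellich
theorem [Ka, Theorem VII.3.9], all their eigenvalues are given by real analytic
functions $\lambda_n(s)$, $s\in\R$. The real analytic function
$s\mapsto(\partial_\lambda\cD)(\lambda_n(s),V_s)$ does not vanish at $s=1$, so it
has at most countably many zeros. Hence, for all $s$ outside a countable set, all
periodic eigenvalues of $V_s$ are regular and $V_s\in\mG$. Thus $\mG\cap\mH$ is
dense in $\mH$, and therefore in $\mH_{-1}$. \qed

\section{Appendix}

Let $A$ be the $4\times4$ matrix whose only nonzero entries are $A_{21}=1$,
$A_{12}=-1$. Put
\[
C_1=\begin{pmatrix}-1&0&1&0\\0&0&0&1\\1&0&1&0\\0&1&0&0\end{pmatrix},\qquad
C_{-1}=\begin{pmatrix}1&0&0&0\\0&0&0&\sqrt2\\0&0&-1&0\\0&\sqrt2&0&0\end{pmatrix},
\]
\[
V_\delta(t)=4\pi^2e^{2\pi tA}(C_\delta+2I_4)e^{-2\pi tA},\qquad\delta=\pm1 .
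\]
These are real symmetric trigonometric polynomials of period $1$. They are
positive, because both matrices $C_\delta$ have the eigenvalues $\pm1,\pm\sqrt2$.

\begin{lemma}\label{L5}
The potentials $V_1$ and $V_{-1}$ have the same averaged quasimomentum. Their
means are $4\pi^2\big(2I_4+\delta\diag(-\frac12,-\frac12,1,0)\big)$. The number
$4\pi^2$ is a periodic eigenvalue for $V_{-1}$ and not for $V_1$.
\end{lemma}

\begin{proof}
The means are found by averaging the rotation in the first two coordinates. Write
$z^2=4\pi^2(\mu+2)$. The periodic substitution $\psi=e^{2\pi tA}\varphi$ gives an
equation with constant coefficients. So the multipliers are $e^{2\pi i\xi}$, where
$\xi$ runs over the roots of
\[
P_\delta(\xi)=\det(\xi^2-2i\xi A-A^2+C_\delta-\mu)
=\Big(s^2+s+\frac{\delta-3}2\Big)^2-4\xi^2s(s+\delta),\qquad s=\xi^2-\mu .
\]
For $\mu=-1$ we get $P_1=(\xi^4+\xi^2-1)^2$ and $P_{-1}=\xi^4(\xi^4+2\xi^2+5)$.
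Only the second polynomial has an integer root, which proves the last statement.

With $r=\mu^2-\mu+\frac{\delta-3}2$ we have
\[
P_\delta=\big(\xi^4+(1-2\mu)\xi^2+r\big)^2
-4\xi^2\big(\xi^4+(\delta-2\mu)\xi^2+\mu^2-\delta\mu\big).
\]
Let $z=iy$, $y\to+\infty$, so that $\mu\to-\infty$. The roots are
$\pm\xi_1,\dots,\pm\xi_4$ with $\xi_j=i|\mu|^{1/2}(1+o(1))$. Let
$\sigma_1,\dots,\sigma_4$ be the elementary symmetric functions of
$\xi_1,\dots,\xi_4$. Then $v(iy)=\frac\pi2\Im\sigma_1$ and
\[
P_\delta=(\xi^4+\sigma_2\xi^2+\sigma_4)^2-\xi^2(\sigma_1\xi^2+\sigma_3)^2 .
\]
The constant terms give $\sigma_4^2=r^2$, and $\sigma_4\sim\mu^2$ forces
$\sigma_4=r$. Put $S=\sigma_1^2$ and $\Xi=\frac S4-2\mu-1$. The coefficients of
$\xi^6,\xi^4,\xi^2$ give in turn
\[
\sigma_2=\frac S2-2\mu-1,\qquad 2\sigma_1\sigma_3=S\Xi+4\delta,
\]
\[
\sigma_3^2=r(S-4)+4\mu^2-4\delta\mu
=\Big(\mu^2-\mu-\frac32\Big)(S-4)+4\mu^2+2\delta\Xi .
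\]
Insert these into $(2\sigma_1\sigma_3)^2=4S\sigma_3^2$. The terms $8\delta S\Xi$
cancel, and we obtain
\begin{equation}\label{S}
S^2\Big(\frac S4-2\mu-1\Big)^2+16
=4S\Big[\Big(\mu^2-\mu-\frac32\Big)(S-4)+4\mu^2\Big].
\end{equation}
This equation does not contain $\delta$. Put $S=\mu\alpha$ and divide by $\mu^4$.
As $\mu\to-\infty$, equation \eqref{S} tends to $\frac1{16}\alpha^3(\alpha-16)=0$.
So for large $|\mu|$ it has exactly one root $\alpha$ near $16$. Since
$S/\mu\to16$ for both values of $\delta$, the two values of $S$ coincide. So do
the two values of $\sigma_1\sim4i|\mu|^{1/2}$. Hence the functions $w(iy)=iv(iy)$
agree for large $y$, and by analyticity the two averaged quasimomenta agree in
$\C_+$.
\end{proof}

\no{\bf References}

\no [BBK] Badanin, A., Br\"uning, J., Korotyaev, E.: The Lyapunov function for
Schr\"odinger operators with a periodic $2\times2$ matrix potential. J. Funct.
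Anal. 234 (2006), 106--126.

\no [BGMS] Belokolos, E., Gesztesy, F., Makarov, K., Sakhnovich, L.: Matrix-valued
generalizations of the theorems of Borg and Hochstadt. arXiv:math/0201019.

\no [CGHL] Clark, S., Gesztesy, F., Holden, H., Levitan, B.: Borg-type theorems
for matrix-valued Schr\"odinger operators. J. Differential Equations 167 (2000),
181--210.

\no [CK] Chelkak, D., Korotyaev, E.: Spectral estimates for Schr\"odinger operator
with periodic matrix potentials on the real line. Int. Math. Res. Not. (2006),
Art. ID 60314. Statements are numbered as in arXiv:math/0508568.

\no [DL] Deza, M., Laurent, M.: Geometry of cuts and metrics. Springer, Berlin,
1997.

\no [EGNT] Eckhardt, J., Gesztesy, F., Nichols, R., Teschl, G.: Supersymmetry and
Schr\"odinger-type operators with distributional matrix-valued potentials.
J. Spectr. Theory 4 (2014), 715--768.

\no [GKT] Gieseker, D., Kn\"orrer, H., Trubowitz, E.: The geometry of algebraic
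Fermi curves. Academic Press, Boston, 1993.

\no [In] Ince, E.: A proof of the impossibility of the coexistence of two Mathieu
functions. Proc. Cambridge Philos. Soc. 21 (1922), 117--120.

\no [JM] Johnson, R., Moser, J.: The rotation number for almost periodic
potentials. Comm. Math. Phys. 84 (1982), 403--438.

\no [KPST] Kappeler, T., Perry, P., Shubin, M., Topalov, P.: The Miura map on the
line. Int. Math. Res. Not. (2005), no. 50, 3091--3133.

\no [KK] Kargaev, P., Korotyaev, E.: Identities for the Dirichlet integral of
subharmonic functions from the Cartright class. Complex Var. Theory Appl. 50
(2005), 35--50.

\no [Ka] Kato, T.: Perturbation theory for linear operators. Springer, Berlin,
1995.

\no [KVZ] Killip, R., Vi\c san, M., Zhang, X.: Low regularity conservation laws
for integrable PDE. Geom. Funct. Anal. 28 (2018), 1062--1090.

\no [K1] Korotyaev, E.: Characterization of the spectrum of Schr\"odinger
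operators with periodic distributions. Int. Math. Res. Not. (2003), no. 37,
2019--2031.

\no [K2] Korotyaev, E.: Conformal spectral theory for the monodromy matrix. Trans.
Amer. Math. Soc. 362 (2010), 3435--3462; arXiv:math/0612284.

\no [K3] Korotyaev, E.: Spectral estimates for matrix-valued periodic Dirac
operators. Asymptot. Anal. 59 (2008), 195--225; arXiv:math/0612285.

\no [K4] Korotyaev, E.: Estimates, asymptotics and trace formulas for periodic
vector NLS equations, II. arXiv:2512.17272.

\no [KS] Kotani, S., Simon, B.: Stochastic Schr\"odinger operators and Jacobi
matrices on the strip. Comm. Math. Phys. 119 (1988), 403--429.

\no [MO] Marchenko, V., Ostrovskii, I.: A characterization of the spectrum of the
Hill operator. Math. USSR Sb. 26 (1975), 493--554.

\end{document}
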